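\documentclass[12pt]{article}

\usepackage{a4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{bm}

\def\tr{\mathop{\rm tr}}
\def\ch{\mathop{\rm ch}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\U{{\rm U}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{{\cal P}}

\begin{document}

\begin{titlepage}
\title{Three-cycles, flops, and ranks in AdS$_4$/CFT$_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

\begin{abstract}
\normalsize
All integral homologies of the internal space $X_7$ are determined for
non-chiral ${\cal N}=2$ quiver Chern-Simons theories associated with
Calabi-Yau threefold cones, toric or not.
One condition is imposed on the levels. It is automatic for isolated
threefold singularities and for ${\cal N}=3$ affine ADE quivers.
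We prove the form of the one-, two-, and five-cycle homologies conjectured by Imamura,
and show that the three-cycle homology is a finite group given
explicitly by the levels and the Gopakumar-Vafa invariants of the threefold.
We also construct the map from the ranks of gauge groups to this group.
For generic levels, its value and the M2-brane charge
classify the theories up to Seiberg-like moves.
\end{abstract}

\end{titlepage}

\section{Introduction}
Many quiver Chern-Simons theories are expected to be dual to M-theory on
\begin{equation}
AdS_4\times X_7,
\end{equation}
where the cone over $X_7$ is the moduli space of one M2-brane
\cite{ABJM,JT,MS1,HZ}.
The cycles in $X_7$ control the charges of wrapped M-branes
and the discrete values of the four-form flux.
One would therefore like to read off the homologies of $X_7$ from the gauge theory.

For a non-chiral theory with $n$ vertices and levels ${\bm k}$,
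Imamura \cite{Imamura} compared monopole operators, baryonic operators,
and flux strings with wrapped branes, and conjectured
\begin{equation}
H_1(X_7)=\ZZ_s,\quad
H_2(X_7)=\ZZ^{n-2},\quad
H_5(X_7)=\ZZ^{n-2}\times\ZZ_s,\quad
s=\gcd{\bm k}.
\label{conj}
\end{equation}
The Betti number $b_3$, the torsion of $H_3(X_7)$, and the map from the ranks
of gauge groups to $H_3(X_7)$ were left open.

These questions have been answered for particular families.
The three-cycles and their relation to the ranks are known for ABJM model
\cite{ABJ,AHHO}, for ${\cal N}=4$ circular quivers \cite{IY},
and for a series of two-vertex theories including the dual of $V^{5,2}/\ZZ_k$ \cite{MS2}.
Hepworth \cite{Hepworth} computed the cohomology ring of
the toric $3$-Sasakian manifolds of Boyer, Galicki, Mann, and Rees,
among which are the smooth simply connected duals of ${\cal N}=3$ circular quivers.
Torsion fluxes were matched with ranks in several chiral toric families in \cite{BCC,CC}.
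On the field theory side, the shifts of ranks in duality cascades were studied
for circular quivers \cite{FMMN} and other affine quivers \cite{MO}.
We are not aware of a general formula for $H_3(X_7)$,
or of its value for quivers of type D and E.

The aim of this paper is to give such a formula.
We treat non-chiral quivers which describe D-branes on a Calabi-Yau threefold cone $Z$.
Neither a torus action nor a fivebrane construction is needed,
and the gauge group on one brane may be non-Abelian.
Under the assumptions listed in \S\ref{quiver.sec} we prove (\ref{conj}), together with
\begin{equation}
H_4(X_7)=0,\quad
H_3(X_7)=\mathop{\rm coker}\Lambda,\quad
\Lambda=\sum_\beta n_\beta\,|{\bm k}\cdot\beta|\,\beta\otimes\beta .
\label{main}
\end{equation}
Here $\beta$ runs over the classes of the curves which are flopped when the
Fayet-Iliopoulos parameter goes from ${\bm k}$ to $-{\bm k}$,
and $n_\beta$ is the genus zero Gopakumar-Vafa (GV) invariant.
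The $(n-1)\times(n-1)$ matrix $\Lambda$ is positive definite, so that $b_3=0$.
We then assign to the ranks a class $g\in H_3(X_7)$ and an M2-brane charge $Q$.
The class $g$ gives the flux string charge predicted in \cite{Imamura}.
For generic levels we prove that two theories with the same geometry are connected by Seiberg-like moves
if and only if they have the same $(g,Q)$.

Several ideas are taken from earlier work.
The type IIA background as a threefold fibered over a line is due to Aganagic \cite{Aganagic}.
The Gysin sequence for the M-theory circle was used in \cite{MS2,BCC},
and Page charges were related to ranks in \cite{AHHO,BCC,CC}.
Closset \cite{Closset} explained three-dimensional Seiberg duality, for quivers without
adjoint fields, as a simultaneous mutation of branes on two resolutions.
What we add is that in the non-chiral case the type IIA six-manifold is
made of the two sides of a sequence of flops, and that this is enough to solve the problem in general.

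Our statements concern the topology of the moduli space and the algebra of the quiver.
We do not address the existence of an Einstein metric on $X_7$,
and we do not prove that the Seiberg-like moves are infrared dualities.

The plan is the following.
In \S\ref{quiver.sec} we specify the theories.
In \S\ref{flop.sec} we describe $X_7$ as a circle bundle and compute the
cohomology ring of the base.
The homologies of $X_7$ are derived in \S\ref{hom.sec}.
The flux is defined in \S\ref{flux.sec}, and the classification is proved in \S\ref{dual.sec}.
Examples are worked out in \S\ref{exp.sec}, and \S\ref{disc.sec} contains
a summary and open problems.

\section{Quiver Chern-Simons theories}\label{quiver.sec}
The gauge group is $\prod_{a=1}^n\U(N_a)$ with levels $k_a$,
and the matter fields are bi-fundamental or adjoint.
The superpotential is homogeneous for some assignment of positive weights to the fields.
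We call the corresponding scaling the dilation.
Let $A$ be the path algebra of the quiver divided by the F-term relations.
We make three assumptions.
\begin{itemize}
\item[(A1)] The quiver describes D-branes on a Calabi-Yau threefold cone
$Z=\mathop{\rm Spec}R$, in the sense that $A$ is a noncommutative crepant resolution \cite{VdB}.
Namely, $R$ is a positively graded normal Gorenstein domain of dimension three,
\begin{equation}
A=\End_R(M),\quad M=M_1\oplus\cdots\oplus M_n
\end{equation}
with graded reflexive modules $M_a$,
and $A$ is Cohen-Macaulay and of finite global dimension.
The ranks $d_a$ of $M_a$ have no common divisor.
\item[(A2)] The quiver is non-chiral: there are as many arrows $a\to b$ as $b\to a$.
The levels satisfy ${\bm k}\neq0$ and ${\bm k}\cdot{\bm d}=0$.
\item[(A3)] If an irreducible representation of $A$ is located at a point of $Z$
other than the apex $0$, its dimension vector $\bm\gamma$ satisfies
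${\bm k}\cdot\bm\gamma=0$.
\end{itemize}
One regular brane has ranks ${\bm d}$, and we write ${\bm N}=N{\bm d}+\bm{\delta N}$.
The theories in \cite{Imamura} have ${\bm d}={\bm1}=(1,\ldots,1)$.
Over a smooth point of $Z$ the module $M$ is free, and the only irreducible representation
has dimension ${\bm d}$.
Thus (A3) is automatic if the singularity of $Z$ is isolated.
We will see in \S\ref{exp.sec} that it holds for every ${\cal N}=3$ affine ADE quiver,
and that (\ref{conj}) can fail without it.

Let ${\cal R}$ be the closure, in the space of solutions of the F-term equations with ranks ${\bm d}$,
of the irreducible representations over the smooth locus of $Z$.
The group $G=\prod_a{\rm GL}(d_a)$ acts on it.
The center $R$ acts by scalars on each representation in ${\cal R}$.
This defines a map ${\cal R}\to Z$, whose fiber over $0$ consists of nilpotent representations.

Let $\bm\theta$ be a Fayet-Iliopoulos (FI) parameter with $\bm\theta\cdot{\bm d}=0$.
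A representation is $\bm\theta$-stable (semistable) if $\bm\theta\cdot\bm\gamma>0$ ($\geq0$)
for the dimension $\bm\gamma$ of every proper non-zero subrepresentation \cite{King}.
For generic $\bm\theta$, let $Y$ be the quotient of the stable locus in ${\cal R}$ by $G$.
It carries tautological bundles $E_a$ of rank $d_a$, and
$\bigotimes_a(\det E_a)^{\theta_a}$ is ample over $Z$.
We normalize $E_a$ by a character of $G$ of weight one on the scalars,
using the same character for all $\bm\theta$.
A theorem of Van den Bergh \cite[Theorem 6.3.1]{VdB} states that $Y\to Z$ is a crepant resolution,
and that $E=\bigoplus_aE_a$ induces an equivalence between the derived categories of $Y$ and $A$.
In particular, $\Ext^{i}(E,E)=0$ for $i>0$.
The one-dimensional modules at the vertices correspond to fractional branes $S_a$ with
\begin{equation}
\chi(E_a,S_b)=\delta_{ab}.
\label{dualbasis}
\end{equation}
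They form a basis of the Grothendieck group of sheaves supported on the
fiber $C\subset Y$ over the apex.

The non-chirality has a simple geometric consequence.
Up to sign, $\chi(S_a,S_b)$ is the difference of the numbers of arrows
$a\to b$ and $b\to a$.
Hence $\chi$ vanishes for any two sheaves on $C$.
If $C$ contained a surface $D$, the negativity of exceptional divisors would give a curve
$C'\subset D$ with $\chi({\cal O}_D,{\cal O}_{C'})=-D\cdot C'>0$.
Therefore $C$ is at most one-dimensional.
Because $Z$ has rational singularities, $C$ is a tree of smooth rational curves $C_j$.
The dilation shrinks $Y$ into any neighborhood of $C$,
and $Y$ has the homotopy type of a bouquet of two-spheres.

A point and the sheaves ${\cal O}_{C_j}(-1)$ form a second basis of the Grothendieck group.
By (\ref{dualbasis}), their components in the basis $S_a$ are $d_a$ and
$-c_1(E_a)\cdot C_j$.
It follows that there are $n-1$ curves, and that
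\begin{equation}
H^2(Y)=\PP\equiv\{{\bm b}\in\ZZ^n|{\bm d}\cdot{\bm b}=0\},\quad
H_2(Y)=\PP^*=\ZZ^n/\ZZ{\bm d}.
\label{lattices}
\end{equation}
Here ${\bm b}$ stands for $\sum_ab_ac_1(E_a)$, and a curve $C'$ is represented by the vector
$\beta$ with $\beta_a=c_1(E_a)\cdot C'$.
The level vector ${\bm k}$ is $s$ times a primitive element of $\PP$.

\section{Flops and the M-theory circle}\label{flop.sec}
In a vacuum describing one M2-brane, the scalars in the vector multiplets have a common value $\sigma$,
and the effective FI parameter is $\sigma{\bm k}$.
We divide only by the kernel $H\subset G$ of the character
$\chi_{\bm k}=\prod_a\det_a^{k_a}$ \cite{JT,MS1,HZ}.
The moduli space is the cone
\begin{equation}
{\cal M}={\cal R}/\!/H.
\end{equation}
Its functions are spanned by the semi-invariants of weight $\chi_{\bm k}^m$, $m\in\ZZ$.
By (A3), every subrepresentation of a point of ${\cal R}$ over $Z\setminus0$ has
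${\bm k}\cdot\bm\gamma=0$.
Thus a representation is mapped to ${\cal M}\setminus0$ precisely when it is
semistable for ${\bm k}$ or for $-{\bm k}$.

We say that the levels are \emph{generic} if every such semistable representation is stable.
In this case all representations over $Z\setminus0$ are irreducible, and
both $Z\setminus0$ and ${\cal M}\setminus0$ are smooth.
For other levels ${\cal M}\setminus0$ can be singular,
as it is in ${\cal N}=4$ theories.
We then count the vanishing cycles as cycles, as is done in \cite{IY,Imamura}.
To treat the two cases together, we choose a generic rational FI parameter $\bm\eta$ and put
\begin{equation}
\bm\theta_t=t{\bm k}+\bm\eta .
\end{equation}
Except for finitely many values of $t$, which we call walls, this defines a crepant resolution $Y_t$.
Let $Y^\pm$ be the resolutions for $t\to\pm\infty$, with central fibers $C^\pm$.
Let $U^\pm$ be the quotients of the corresponding stable loci by $H$.
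They are the $\CC^*$-bundles over $Y^\pm$ with first Chern class ${\bm k}$.

A representation is $\bm\eta$-semistable for $H$ when it is $\bm\theta_t$-semistable for some $t$.
If it is also $\pm{\bm k}$-semistable, it stays semistable as $t\to\pm\infty$.
Conversely, stability for $t\to\pm\infty$ implies $\pm{\bm k}$-semistability.
Thus $U^+\cup U^-$ is the inverse image of ${\cal M}\setminus0$ under the proper map
${\cal R}/\!/_{\bm\eta}H\to{\cal M}$.
Dividing by the dilation we obtain the closed manifold
\begin{equation}
X_7=(U^+\cup U^-)/\RR_{>0}.
\end{equation}
For generic levels this is the base of the cone ${\cal M}$. Otherwise it is a resolution of the base.

Over $Z\setminus0$, stability does not depend on $t$.
On the other hand, no nilpotent representation is stable in both limits.
Such a representation would have ${\bm k}\cdot\bm\gamma=0$ for all subrepresentations,
and a composition series would give $k_a=0$ for all $a$.
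Therefore $U^+\cap U^-$ is the part over
\begin{equation}
Y^+\setminus C^+=Y^-\setminus C^- .
\end{equation}
Let $r$ be a radial coordinate on $Z$.
We cut off $Y^\pm$ at $r=1$ and glue them along the common boundary:
\begin{equation}
X_6=Y^+_{r\leq1}\cup\overline{Y^-_{r\leq1}} .
\label{x6}
\end{equation}
The bar means reversal of the orientation.
The bundles $E_a$ glue to bundles on $X_6$.
A union of two open sets is homotopy equivalent to the double mapping cylinder of their intersection.
Applying this to $U^+\cup U^-$, we find that $X_7$ is homotopy equivalent
to the circle bundle over $X_6$ with Euler class ${\bm k}$.
The circle is the M-theory circle.

Let us compute the cohomology of $X_6$.
The complement $X_6\setminus C^-$ is homeomorphic to $Y^+$, and
$H_i(X_6,X_6\setminus C^-)=H^{6-i}(C^-)$ is $\ZZ^{n-1}$ for $i=4$, $\ZZ$ for $i=6$,
and zero otherwise.
The exact sequence of the pair shows that the homology of $X_6$ is free and even,
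with $H_2(X_6)=H_2(Y^+)$.
With Poincar\'e duality we obtain
\begin{equation}
H^2(X_6)=\PP,\quad H^4(X_6)=\PP^*,\quad H^{\rm odd}(X_6)=0.
\label{hx6}
\end{equation}

To find the ring structure, we follow $Y_t$ from $Y^+$ to $Y^-$.
At a wall $t_0$, the resolutions on the two sides map to the normalization $Y_{t_0}$
of the semistable quotient.
These maps are isomorphisms over $Z\setminus0$ and contract only curves in the central fiber.
The class $\bm\theta_{t_0}$ is trivial on the contracted curves, while $\bm\theta_t$ is ample on $Y_t$.
Hence ${\bm k}$ is positive on the curves contracted from $t>t_0$, and negative on
those contracted from $t<t_0$.
This means that the wall is a flop, or does nothing.

We use two facts about flops of smooth threefolds.
\begin{itemize}
\item Each singular point of $Y_{t_0}$ is a double point $x^2=\varphi(y,z,u)$,
and the flop is obtained by composing the contraction with $x\to-x$ \cite{Reid,Kollar}.
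\item A neighborhood of the contracted curves can be deformed, together with the contraction,
so that the curves split into disjoint curves with normal bundle
${\cal O}(-1)\oplus{\cal O}(-1)$ \cite{Friedman,BKL}.
The number of these curves in the class $\beta$ is the GV invariant.
It is positive for the class of each irreducible contracted curve \cite{NW}.
\end{itemize}
Let $n_\beta$ be this number summed over all walls, with the classes measured on the side $t>t_0$.
Thus ${\bm k}\cdot\beta>0$ for all classes which appear.
For generic levels $Y^-$ has the ample cone opposite to that of $Y^+$, and $n_\beta$ are
simply the GV invariants of $Y^+$, since these are preserved by flops up to $\beta\to-\beta$ \cite{NW}.

Any two resolutions $Y_t$ and $Y_{t'}$ can be glued as in (\ref{x6}).
By excision, the triple intersection numbers of the result are additive under
subdivision of the interval $[t',t]$,
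and the contribution of a wall depends only on neighborhoods of the flopped curves.
A deformation of the double point keeps the form $x^2=\varphi$.
The two sides of the flop therefore deform together, and the contribution does not change.
We are left with a sum over conifold flops.
For the conifold the glued space is ${\bf S}^7/\U(1)=\CC P^3$,
and the curve is a line.
We obtain
\begin{equation}
\int_{X_6}{\bm b}\,{\bm b}'\,{\bm b}''
=\sum_\beta n_\beta({\bm b}\cdot\beta)({\bm b}'\cdot\beta)({\bm b}''\cdot\beta),
\quad
p_1(X_6)=4\sum_\beta n_\beta\,\beta .
\label{cubic}
\end{equation}
The second formula follows from the same argument applied to $\int p_1{\bm b}$.
The right hand sides are the familiar jumps of the classical couplings under flops.
Here they are the intersection numbers of a closed manifold.

\section{Monopoles, baryons, and three-cycles}\label{hom.sec}
By (\ref{cubic}), the product with the Euler class from $H^2(X_6)$ to $H^4(X_6)$ is
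\begin{equation}
\Lambda:\PP\to\PP^*,\quad
\Lambda{\bm b}=\sum_\beta n_\beta({\bm k}\cdot\beta)({\bm b}\cdot\beta)\,\beta .
\label{lambda}
\end{equation}
This is the matrix in (\ref{main}).

Let us show that it is positive definite.
Every term in ${\bm b}\cdot\Lambda{\bm b}$ is non-negative.
Suppose the sum vanishes. Then ${\bm b}$ has degree zero on every contracted curve,
and the line bundle ${\bm b}$ descends to $Y_{t_0}$ at each wall.
Its degree on a component $C_j$ of $C^+$ is therefore constant as we follow $C_j$ through the walls,
and is zero if $C_j$ is ever contracted.
Now a point which is not on a contracted curve remains stable across the wall.
Indeed, near such a point the two tautological families agree outside codimension two,
and hence everywhere.
Because no point of $C^+$ is stable for $t\to-\infty$, every $C_j$ is contracted at some wall.
Thus ${\bm b}\cdot C_j=0$ for all $j$, and ${\bm b}=0$.

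Since $X_6$ has no odd cohomology, the Gysin sequence breaks into
\begin{equation}
0\to H^{2i+1}(X_7)\to H^{2i}(X_6)\stackrel{\bm k}{\longrightarrow}
H^{2i+2}(X_6)\to H^{2i+2}(X_7)\to0 .
\end{equation}
For $i=0,1,2$ the middle maps are $1\mapsto{\bm k}$, $\Lambda$, and
${\bm m}\mapsto{\bm k}\cdot{\bm m}$.
The first two are injective.
Using $H_j(X_7)=H^{7-j}(X_7)$, we find $H_4(X_7)=H_6(X_7)=0$ and
\begin{align}
H_1(X_7)&=\ZZ_s,\label{h1}\\
H_2(X_7)&=\{{\bm m}\in\ZZ^n|{\bm k}\cdot{\bm m}=0\}/\ZZ{\bm d},\label{h2}\\
H_3(X_7)&=\PP^*/\Lambda\PP,\label{h3}\\
H_5(X_7)&=\{{\bm b}\in\ZZ^n|{\bm d}\cdot{\bm b}=0\}/\ZZ{\bm k}.\label{h5}
\end{align}
For ${\bm d}={\bm1}$, (\ref{h2}) and (\ref{h5}) are exactly the groups of
monopole and baryonic charges defined in \cite{Imamura}.
This proves (\ref{conj}) and (\ref{main}).
The order of $H_3(X_7)$ is $\det\Lambda$, computed in dual bases of $\PP$ and $\PP^*$.
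The result is summarized in Table \ref{table:hom}.
\begin{table}[htb]
\caption{The integral homology of $X_7$ under the assumptions (A1)--(A3).}
\label{table:hom}
\begin{center}
\begin{tabular}{ccccccccc}
\hline
\hline
& $H_0$ & $H_1$ & $H_2$ & $H_3$ & $H_4$ & $H_5$ & $H_6$ & $H_7$ \\
\hline
free & $\ZZ$ & $0$ & $\ZZ^{n-2}$ & $0$ & $0$ & $\ZZ^{n-2}$ & $0$ & $\ZZ$ \\
torsion & $0$ & $\ZZ_s$ & $0$ & $\PP^*/\Lambda\PP$ & $0$ & $\ZZ_s$ & $0$ & $0$ \\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Flux strings and the four-form flux}\label{flux.sec}
In type IIA theory the levels and the ranks are Page charges \cite{Aganagic,AHHO,BCC},
and Ramond-Ramond fluxes are classes in K-theory \cite{MW}.
We regard the fractional branes $S_a$ on $Y^+$ as compactly supported classes on $X_6$, and define
\begin{equation}
F=F_2+F_4+F_6=\ch\Big(\sum_ak_aE_a+\sum_aN_aS_a\Big)\sqrt{\hat A(X_6)} .
\label{F}
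\end{equation}
The zero-form part vanishes by ${\bm k}\cdot{\bm d}=0$.
The class $\ch S_b$ has components only in degrees four and six, and
(\ref{dualbasis}) reads
\begin{equation}
\int_{X_6}\ch(E_a^*)\ch(S_b)=\delta_{ab}.
\label{pairing}
\end{equation}
Because the classes $d_a-c_1(E_a)$ span $H^0\oplus H^2$, this determines $\ch S_b$.
Contracting (\ref{pairing}) with vectors in $\PP$, we see that $\ch_2S_b=-{\bm e}_b$,
where ${\bm e}_b$ is the $b$-th unit vector. Hence
\begin{equation}
F_2={\bm k},\quad F_4=\sum_ak_a\ch_2E_a-{\bm N}.
\end{equation}

We are free to twist all $E_a$ and $S_a$ by a line bundle ${\bm b}\in\PP$.
This is a large gauge transformation of the $B$-field, and does not change the gauge theory.
It acts as $F\to Fe^{\bm b}$, or
\begin{equation}
F_4\to F_4+\Lambda{\bm b},\quad
F_6\to F_6+{\bm b}\cdot F_4+\tfrac12{\bm b}\cdot\Lambda{\bm b}.
\label{twist}
\end{equation}
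The following two quantities are invariant under (\ref{twist}):
\begin{equation}
g=\Big[\frac{1}{2s}\Lambda{\bm k}-F_4\Big]\in\PP^*/\Lambda\PP,\quad
Q=F_6-\frac12F_4\cdot\Lambda^{-1}F_4 .
\label{gq}
\end{equation}
To see that $g$ is integral, we introduce the virtual bundle $V=\sum_a(k_a/s)E_a$.
From $\ch_2=c_1^2/2-c_2$ we obtain
\begin{equation}
g=[\,\bm{\delta N}+s\,c_2(V)\,]\in H^4(X_7)=H_3(X_7).
\label{g}
\end{equation}
This is our map from ranks to three-cycles, and it is surjective.
Adding a regular brane, ${\bm N}\to{\bm N}+{\bm d}$, fixes $g$ and increases $Q$ by one.
In the usual dictionary, $g$ is the discrete four-form flux and $Q$ is
the M2-brane charge as measured in type IIA theory.
The derivations below use only the definition (\ref{gq}).

An M5-brane wrapped on a five-cycle ${\bm b}$ emits a flux string, whose charge is the
intersection of the five-cycle with the three-cycle dual to the flux \cite{IY,Imamura}.
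This intersection is the cup product $H^2(X_7)\times H^4(X_7)\to H^6(X_7)$.
All three groups are quotients of those of $X_6$, where the product is
the pairing of $\PP$ and $\PP^*$.
The second term in (\ref{g}) is divisible by $s$, and the charge is
\begin{equation}
{\bm b}\cdot g={\bm b}\cdot\bm{\delta N}\in\ZZ_s .
\end{equation}
This is the value obtained in \cite{Imamura} by counting unscreened color indices.

\section{Dualities and ranks of gauge groups}\label{dual.sec}
In this section the levels are generic.
Then $Z$ is an isolated singularity with a small resolution, and is
of compound Du Val type \cite{Reid}.
The lattice $\PP$ is its divisor class group.
We fix $Z$ and the divisor class $\sum_ak_ac_1(M_a)$.
They determine $Y^\pm$, as the resolutions on which plus or minus this class is ample, and hence $X_7$.
By a theory we mean a module $M$ giving a noncommutative crepant resolution, together with
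ranks ${\bm N}$. Its levels are fixed by the divisor class through (\ref{lattices}).
We identify theories which differ by a relabeling of vertices or by a twist of $M$.
We do not divide by the symmetries of $Z$.

For any such $M$, a generic $\bm\theta$ close to $\pm{\bm k}$ is ample on $Y^\pm$,
and the moduli space of $\bm\theta$-stable representations is $Y^\pm$.
We normalize $E_a$ on $Y^\pm$ to agree with $M_a$ on $Z\setminus0$.
Since $C^\pm$ has codimension two, $\Hom(E_a,E_b)=\Hom(M_a,M_b)$.

Let us define the Seiberg-like move at a vertex $a$.
We take the minimal map from a sum of the other modules to $M_a$
through which every map $M_b\to M_a$ ($b\neq a$) factors, and replace $M_a$ by its kernel:
\begin{equation}
0\to M_a'\to\bigoplus_{b\neq a}M_b^{\oplus\nu_b}\to M_a .
\label{exchange}
\end{equation}
This is the mutation of Iyama and Wemyss, and it gives
another noncommutative crepant resolution \cite{IW1}.
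The last map in (\ref{exchange}) is surjective on $Z\setminus0$.
Let $w_a$ be the dimension of the algebra obtained from $A$ by setting to zero all paths which touch other
vertices.
In other words, $w_a$ counts the independent words in the adjoint fields at $a$,
including the empty word, when the bi-fundamental fields vanish.
It is finite because the singularity is isolated.
We transform the levels and the ranks by
\begin{equation}
k_a'=-k_a,\quad k_b'=k_b+\nu_bk_a,\quad
N_a'=\sum_{b\neq a}\nu_bN_b-N_a+w_a|k_a|,\quad N_b'=N_b .
\label{move}
\end{equation}
Without adjoint fields $w_a=1$, and this is the Giveon-Kutasov rule \cite{GK,AFGM}.
For an adjoint field with superpotential $\Phi^{w+1}$ it is the rule of \cite{Niarchos,MS2}.
We take (\ref{move}) as the definition in general.

We first show that the move preserves $F$.
The sequence (\ref{exchange}) extends to a complex of bundles
\begin{equation}
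K=\Big(E_a'\to\bigoplus_{b\neq a}E_b^{\oplus\nu_b}\to E_a\Big)
\end{equation}
on each of $Y^\pm$, exact outside $C^\pm$.
We put $E_a$ in degree zero.
At each point, the cokernel of the last map is the largest quotient of the
representation which is supported at the vertex $a$.

On the side where $\theta_a>0$, stability forbids such a quotient.
The last map is surjective, and its kernel is a bundle which agrees with $E_a'$ outside
codimension two. Thus $K$ is exact.

On the side where $\theta_a<0$, the mutated quiver has $\theta_a'>0$.
By the same argument $E_a'$ is a quotient of a sum of $E_b$ with $b\neq a$.
The second cohomology of any coherent sheaf on $Y^\pm$ vanishes, because the fibers over $Z$
are at most one-dimensional.
Hence $\Ext^{i}(E_a,E_a')=0$ for $i>0$.
All other higher extensions from $E_c$ to the terms of $K$ vanish by
the theorem quoted in \S\ref{quiver.sec}, applied to the two quivers.
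We can therefore compute $\chi(E_c,K)$ by applying $\Hom(M_c,-)$ to (\ref{exchange}).
For $c\neq a$ the resulting complex is exact by the definition of (\ref{exchange}).
For $c=a$ its only cohomology is the last cokernel, which has dimension $w_a$.
Thus $K$ has the class of $w_a$ fractional branes of type $a$.

Incidentally, this shows that $k_a\neq0$.
Otherwise $\bm\theta$ near ${\bm k}$ could have either sign of $\theta_a$, and we would get two different
classes for the same complex on $Y^+$.

Because $Y^-$ enters $X_6$ with reversed orientation, its fractional branes satisfy
(\ref{pairing}) with the opposite sign, and their Chern characters are $-\ch S_a$.
Adding the contributions of $C^+$ and $C^-$ we obtain
\begin{equation}
\ch\Big(E_a+E_a'-\sum_{b\neq a}\nu_bE_b\Big)=-{\rm sign}(k_a)\,w_a\ch S_a ,
\label{key}
\end{equation}
and therefore
\begin{equation}
\ch\sum_ck_c'E_c'=\ch\sum_ck_cE_c+w_a|k_a|\ch S_a .
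\label{shift}
\end{equation}
The right hand side of (\ref{key}) has zero product with every $\ch S_c$.
By (\ref{pairing}), the class $\sum_cN_c\ch S_c$ has components $N_b$ and $\sum_b\nu_bN_b-N_a$
in the new basis $\ch S'_c$.
In particular, $\ch S_a'=-\ch S_a$.
The term $w_a|k_a|$ in (\ref{move}) thus cancels the last term in (\ref{shift}).
We conclude that $F$ is invariant, and that (\ref{move}) is the only rule with this property.

For the converse we use the classification by Iyama and Wemyss \cite{IW2};
see also \cite[\S4]{Survey}.
For an isolated compound Du Val singularity, the basic maximal modifying modules
correspond bijectively to the chambers of an affine hyperplane arrangement,
and mutation corresponds to crossing a wall.
Our modules $M$ belong to this class, so any two of them are connected by finitely many mutations.%
\footnote{The theorem is stated for the completion of $R$ at the apex.
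It applies here because mutation commutes with completion, and graded modules with isomorphic
completions are isomorphic once we forget the grading.}

Suppose two theories have the same $(g,Q)$.
By moves we can bring them to the same module $M$, with ranks ${\bm N}$ and $\widetilde{\bm N}$.
The equality of $g$ means $\widetilde F_4=F_4+\Lambda{\bm b}$ for some ${\bm b}\in\PP$.
We twist the first theory by ${\bm b}$, and bring the twisted module back to $M$ by moves.
The result is a theory with module $M$ and flux $Fe^{\bm b}$.
Its four-form part is $\widetilde F_4$, and its ranks are
$\widetilde{\bm N}+m{\bm d}$ with some integer $m$.
The equality of $Q$ gives $m=0$.
We have proved
\begin{equation}
\mbox{two theories are connected by moves}
\quad\Longleftrightarrow\quad
\mbox{they have the same $(g,Q)$}.
\label{class}
\end{equation}
In this argument the ranks are arbitrary integers.
The sequence of moves does not change when we add regular branes to both theories,
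and all the intermediate ranks are positive for large $N$.
Up to the addition of regular branes, the classes of theories are
in one-to-one correspondence with $H_3(X_7)$, and their number is $\det\Lambda$.

The map (\ref{g}) can be made explicit when some vertex, which we label by $0$, has $d_0=1$.
We twist so that $M_0=R$.
Such modules correspond to the crepant resolutions of $Z$.
The classes $c_1(M_a)$ ($a\neq0$) are dual to the curves of the resolution,
and the mutation at $a\neq0$ flops the $a$-th curve \cite{Wemyss}.
If this curve has class $\beta$, Toda's formula \cite{Toda} for the dimension of the
contraction algebra \cite{DW} gives $w_a=\sum_jj^2n_{j\beta}$.
Here and below we set $n_{-\beta}=n_\beta$, and write $\beta>0$ if the representative with
$\beta_0=0$ has non-negative components.

Let us follow a generic straight line from the ample cone associated with $M$ to the opposite cone,
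which is associated with the dual module $M^*$.
Each wall is crossed once, and the flopped curve has $\beta>0$.
By (\ref{shift}), each crossing changes $\sum_ak_a\ch_2E_a$ by
$-\sum_jn_{j\beta}|{\bm k}\cdot j\beta|\,j\beta$.
At the end $E_a$ and $k_a$ are replaced by $E_a^*$ and $-k_a$, and the sum has changed its sign.
Hence
\begin{equation}
\sum_ak_a\ch_2E_a=\frac12\sum_{\beta>0}n_\beta|{\bm k}\cdot\beta|\,\beta,
\label{ch2}
\end{equation}
and we arrive at
\begin{equation}
g=\Big[\bm{\delta N}+\frac12\sum_{\beta>0}n_\beta|{\bm k}\cdot\beta|
\Big(\frac{{\bm k}\cdot\beta}{s}-1\Big)\beta\Big].
\label{explicit}
\end{equation}
The second term explains the observation in \cite{Imamura} that
$\bm{\delta N}=0$ can correspond to non-zero flux.

\section{Examples}\label{exp.sec}
\subsection{ABJM model and its relatives}
We start with the $\U(N)_{-k}\times\U(N+l)_k$ theories of \cite{MS2}, with $k>0$.
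They have two pairs of bi-fundamental fields and two adjoint fields
with potentials of degree $w+1$.
The case $w=1$ is ABJM model, and $w=2$ gives $V^{5,2}/\ZZ_k$.
The threefold is $x^2+y^2+z^2+u^{2w}=0$, and there is one class $\beta$ with $n_\beta=w$.
We find $\Lambda=wk$, $F_4=wk/2-l$, and $F_6=N+wk/12$. Thus
\begin{equation}
H_3=\ZZ_{wk},\quad g=l,\quad
Q=N-\frac{wk}{24}+\frac{l(wk-l)}{2wk}.
\end{equation}
The first two agree with \cite{ABJ,MS2}.
For $w=1$ the last one is the type IIA charge of \cite{AHHO},
which does not contain the term $1/(24k)$ of \cite{BH}.

If we remove the potentials for the adjoint fields, fractional branes with
${\bm k}\cdot\bm\gamma\neq0$ can leave the apex, and (A3) fails.
For $k=1$ the moduli space is the product of $\CC$ and the conifold \cite{MS2}.
Its base is the double suspension of ${\bf S}^2\times{\bf S}^3$ and has $H_4=H_5=\ZZ$,
whereas (\ref{conj}) predicts $H_5=0$.
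Non-chirality alone is therefore not sufficient for (\ref{conj}).

\subsection{${\cal N}=3$ Chern-Simons theories}
Let the quiver be an affine ADE diagram with a hypermultiplet on each edge,
and let $d_a$ be the Dynkin labels. The superpotential is
\begin{equation}
W=\sum_a\tr\Big(\Phi_a\mu_a-\frac{k_a}{2}\Phi_a^2\Big),
\end{equation}
where $\mu_a$ is the complex moment map.
The F-terms make $\Phi$ central and impose $\mu_a=k_a\Phi$.
The algebra satisfies (A1), and $Y_t$ is a family of ALE spaces over the $\Phi$-plane,
in which the cycle of the root $\alpha$ has period $({\bm k}\cdot\alpha)\Phi$ \cite{CKV,CBH,QB}.
For an irreducible representation with $\Phi\neq0$, the trace of the F-terms gives
${\bm k}\cdot\bm\gamma=0$.
For $\Phi=0$ the irreducible representations away from the apex have dimension ${\bm d}$.
Thus (A3) holds for all levels.
The levels are generic if ${\bm k}\cdot\alpha\neq0$ for every root of the finite root system.

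Each pair of roots $\pm\alpha$ with ${\bm k}\cdot\alpha\neq0$ gives one wall.
The period has a simple zero, so the flop is a conifold flop and $n_\alpha=1$.
The lattices $\PP$ and $\PP^*$ are the weight and root lattices, and
\begin{equation}
\Lambda=\sum_{\alpha>0}|{\bm k}\cdot\alpha|\,\alpha\otimes\alpha .
\end{equation}
The Cauchy-Binet formula gives
\begin{equation}
|H_3(X_7)|=\sum_{\{\alpha_1,\ldots,\alpha_{n-1}\}}
\det(\alpha_1,\ldots,\alpha_{n-1})^2\prod_{i=1}^{n-1}|{\bm k}\cdot\alpha_i| ,
\label{order}
\end{equation}
where the sum is over sets of positive roots, and the determinant is taken
in the basis of simple roots.
Up to normalization, this polynomial is the numerator of the
formulas for the volume of $X_7$ proposed from matrix models \cite{HKPT,GAH,CHJ}.
We see that it counts the three-cycles.

For type A we write $k_a=q_{a+1}-q_a$.
Then $\Lambda$ is the Laplacian of the complete graph with $|q_i-q_j|$ edges between $i$ and $j$,
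and $H_3$ is the sandpile group of this graph.
The order (\ref{order}) is a sum over trees.
For distinct $q_i$ and $s=1$ it agrees with the result of Hepworth \cite{Hepworth}.

In an ${\cal N}=4$ theory $q_i$ takes the value $0$ ($p$ times) and $k$ ($q$ times).
The graph is complete bipartite, and $|H_3|=k^{p+q-1}p^{q-1}q^{p-1}$.
This is the order of the group found in \cite{IY}.
Although the levels are not generic, (\ref{explicit}) remains valid.
Indeed, $E_a$ are line bundles and the components of the positive roots are $0$ or $1$,
so (\ref{ch2}) follows directly from (\ref{cubic}).
Let us take $p=q=2$ and $k=1$, with the fourth vertex as the vertex $0$.
Then $H_3=\ZZ_4$ is generated by ${\bm e}_2$ in both of the following quivers:
\begin{align}
{\bm k}=(0,1,0,-1),\quad\bm{\delta N}=(0,l,0,0)&:\quad g=l\,{\bm e}_2,\nonumber\\
{\bm k}=(1,-1,1,-1),\quad\bm{\delta N}=0&:\quad g=-{\bm e}_2 .
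\end{align}
These reproduce the assignments made in \cite{Imamura} with the help of the fivebrane picture.

As a non-toric example, we take the affine $D_4$ quiver with level $-5$ at the affine vertex
and level $1$ at the others.
Then ${\bm k}\cdot\alpha$ is the height of $\alpha$, and $X_7$ is a smooth $3$-Sasakian manifold.
We sum over the twelve positive roots, putting the central vertex last:
\begin{equation}
\Lambda=2\begin{pmatrix}
9&6&6&11\\ 6&9&6&11\\ 6&6&9&11\\ 11&11&11&20
\end{pmatrix}.
\end{equation}
The matrix $\Lambda/2$ has determinant $513=3^3\cdot19$ and has rank two modulo $3$.
Its invariant factors are therefore $1,1,3,171$, and
\begin{equation}
H_1=0,\quad H_2=H_5=\ZZ^3,\quad
H_3=\ZZ_2\times\ZZ_2\times\ZZ_6\times\ZZ_{342}.
\end{equation}
By (\ref{class}), this geometry has $8208$ classes of theories up to the addition of regular branes.

\subsection{A flop of length two}
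Finally we consider Laufer's singularity.
Its quiver has ${\bm d}=(d_0,d_1)=(1,2)$, one pair of bi-fundamental fields $q$, $\widetilde q$,
and two adjoint fields at the vertex $1$ \cite{AM,DW}:
\begin{equation}
W=\tr\Big(\phi_1^2\phi_2-\frac14\phi_2^4+\phi_2^2q\widetilde q+\frac12(q\widetilde q)^2\Big).
\end{equation}
We take ${\bm k}=(-2k,k)$ with $k>0$, and put $l=N_1-2N_0$.
The GV invariants are $n_\beta=5$ and $n_{2\beta}=1$ \cite{BW}.
From (\ref{lambda}) and (\ref{explicit}) we obtain $\Lambda=(5+2^3)k$ and
\begin{equation}
H_3(X_7)=\ZZ_{13k},\quad g=l+2k .
\label{laufer}
\end{equation}

Let us check the number $13$ with the moves.
The adjoint fields obey $\phi_1\phi_2=-\phi_2\phi_1$ and $\phi_1^2=\phi_2^3$, which give $w_1=9$.
The module $M_1$ has four generators, so $\nu_0=4$.
The move at the vertex $1$ gives the same quiver with opposite levels and
$N_1'=4N_0-N_1+9k$.
At the vertex $0$ we have $w_0=1$ and $\nu_1=1$.
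The move there restores the levels and gives $N_0'=N_1'-N_0+2k$.
The net effect is
\begin{equation}
l\to N_1'-2N_0'=l-13k,
\end{equation}
in agreement with (\ref{laufer}).

\section{Discussions}\label{disc.sec}
For non-chiral quivers satisfying (A1)--(A3) we obtained the following.
\begin{itemize}
\item The groups of flux string, monopole, and baryonic charges are the homologies
$H_1$, $H_2$, and $H_5$ of the internal space.
\item $H_4$ vanishes, and $H_3$ is the cokernel of the positive definite matrix (\ref{lambda}).
\item The ranks determine the three-cycle (\ref{g}), which gives the
expected charge of the flux strings attached to baryons.
\item For generic levels, this three-cycle and the M2-brane charge are complete invariants
under the Seiberg-like moves.
\end{itemize}

Some questions remain.

The rule (\ref{move}) is forced by the invariance of the flux (\ref{F}), and agrees with known dualities.
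For a general adjoint sector it should be tested in the field theory,
for example with the superconformal index.
We have also not determined for which ranks supersymmetry is unbroken at finite $N$.

The classification (\ref{class}) was proved only for generic levels.
In the other cases there are gauge fields on the singular loci,
and their holonomies should be taken into account.

For chiral quivers the resolutions contain compact divisors, and the argument of \S\ref{flop.sec}
does not apply.
The examples in \cite{BCC,CC} suggest that D6-branes wrapped on these divisors
must be included in any extension of (\ref{main}).

\end{document}
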